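\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theoalph}{Theorem}
\newtheorem{propalph}[theoalph]{Proposition}

\newcommand{\partn}[1]{\par\smallskip\noindent\textbf{#1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\hw}{\widehat{w}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}
\newcommand{\chiinf}{\chi_{\inf}}
\newcommand{\chish}{\chi_{\operatorname{sh}}}

\begin{document}

\title[Optimal rate of shrinking of components]{On the optimal rate of shrinking of components for smooth interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a non-degenerate smooth interval map whose Lyapunov exponents on the Julia set have a positive infimum~$\chi$.
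We prove that pull-backs of small balls centered in the Julia set shrink with exponent at least~$\chi / L$, where~$L$ is the product of the orders of the critical points in the Julia set.
No transitivity is assumed, and the bound is attained for every list of orders.
For maps that are topologically exact on their Julia set we prove a better bound, which is optimal when the orders are all equal.
With~$b$ quadratic critical points in the Julia set, it is~$3\chi/4$ for~$b = 1$ and~$2^{1 - b} \chi$ for~$b \ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the speed at which the pull-backs of a small interval shrink under a smooth interval map.
We use the real theory of Fatou and Julia sets of~\cite{MMS92,dMvS93}.

For a complex rational map, and for a topologically exact interval map, this speed is given by the infimum of the Lyapunov exponents, see~\cite{NS98,PRS03,RL20}.
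Rivera-Letelier discovered in~\cite{RL12} that it can be smaller for an interval map with disconnected Julia set.
The main theorem of that paper asserts that the shrinking is nevertheless exponential, provided the map is topologically exact on its Julia set.
Here we remove the exactness hypothesis and find the optimal exponent (Theorem~\ref{t:general}).
We then find how much is gained by assuming exactness (Theorem~\ref{t:exact}), and we give examples that match these bounds (Proposition~\ref{p:optimal}).

\subsection{The shrinking exponent}
Let~$I$ be a compact interval and~$f : I \to I$ a \emph{non-degenerate} smooth map.
That is, $f$ is not injective, it has finitely many critical points, and each critical point~$c$ has a finite \emph{order}~$\ell_c := \min \{ \ell \ge 2 : D^\ell f(c) \neq 0 \}$.
A \emph{turning point} is a point at which~$f$ is not locally injective.
The Julia set~$J(f)$ is the complement of the largest open set on which the iterates of~$f$ are equicontinuous; we always assume it is not empty.
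Balls are taken in~$I$, and a \emph{pull-back} of a set~$V$ by~$f^n$ is a connected component of~$f^{-n}(V)$.
Put
\begin{align*}
\chiinf(f) & := \inf \left\{ \int \ln |Df| \, d\mu : \mu \text{ invariant probability measure on } J(f) \right\}, \\
\chish(f) & := \lim_{\delta \to 0} \liminf_{n \to + \infty} - \frac{1}{n} \ln \sup_W |W|,
\end{align*}
where~$W$ runs through the pull-backs by~$f^n$ of the balls~$B(x, \delta)$ with~$x$ in~$J(f)$.
So for every~$\lambda$ with~$1 < \lambda < \exp(\chish(f))$ there is~$\delta > 0$ such that these pull-backs satisfy~$|W| \le \lambda^{-n}$ for all~$n \ge 1$.
For~$\lambda > \exp(\chish(f))$ there is no such~$\delta$.
Finally, let~$L(f)$ be the product of the orders of the critical points in~$J(f)$; an empty product is~$1$.

\begin{theoalph}
\label{t:general}
Every non-degenerate smooth interval map~$f$ with~$\chiinf(f) > 0$ satisfies
$$ \frac{\chiinf(f)}{L(f)} \le \chish(f) \le \chiinf(f). $$
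\end{theoalph}

Together with Lemma~\ref{l:upper}, this shows that the conditions~$\chiinf(f) > 0$ and~$\chish(f) > 0$ are equivalent for all non-degenerate smooth maps.

The closest earlier result is~\cite[Theorem~B]{RL12}, which gives~$\chish(f) > 0$ when~$f$ is in addition topologically exact on~$J(f)$.
The exponent produced by its proof depends on~$\sup |Df|$.
Przytycki and Rivera-Letelier proved a qualitative statement of the same kind for weakly isolated transitive sets of generalized multimodal maps~\cite[Theorem~C]{PR19}.

\subsection{Topologically exact maps}
The map~$f$ is \emph{topologically exact on~$J(f)$} if~$J(f)$ has more than one point and every non-empty relatively open subset of~$J(f)$ is mapped onto~$J(f)$ by some iterate.
For such maps the exponent~$\chiinf(f)$ governs the pull-backs of small intervals, except near the periodic points in the boundary of a Fatou component~\cite[Main Theorem']{RL20}.
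The next result covers those points too.
We write~$\chi_p(f)$ for the Lyapunov exponent of a periodic point~$p$.

\begin{theoalph}
\label{t:exact}
Let~$f$ be a non-degenerate smooth interval map that is topologically exact on~$J(f)$ and satisfies~$\chiinf(f) > 0$.
Let~$b$ be the number of critical points in~$J(f)$.
Let~$\ell_*$ be the least order of a turning point in~$J(f)$, or~$+ \infty$ if there is none.
\begin{enumerate}[1.]
\item
If every periodic point~$p$ in the boundary of a Fatou component satisfies~$\chi_p(f) \le \ell_* \chiinf(f)$, then~$\chish(f) = \chiinf(f)$.
In particular, this equality holds if~$J(f)$ contains no turning point.
\item
If~$J(f)$ contains a turning point, then
$$ \frac{\chish(f)}{\chiinf(f)} >
\begin{cases}
(\ell_* + 1) / (2 \ell_*) & \text{if } b = 1; \\
\ell_* / L(f) & \text{if } b \ge 2.
\end{cases} $$
\end{enumerate}
\end{theoalph}

\subsection{Optimality}
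\begin{propalph}
\label{p:optimal}
Let~$b \ge 1$ and~$\ell_1, \ldots, \ell_b \ge 2$ be integers, and put~$L := \ell_1 \cdots \ell_b$.
Among the non-degenerate smooth interval maps with~$\chiinf(f) > 0$ whose critical points in~$J(f)$ have orders~$\ell_1, \ldots, \ell_b$, the following hold.
\begin{enumerate}[1.]
\item
There is a map with~$\chish(f) = \chiinf(f) / L$.
\item
If all the~$\ell_i$ are even, then the infimum of~$\chish(f) / \chiinf(f)$ over the maps that are topologically exact on~$J(f)$ is at most~$(\ell_1 + 1) / (2 \ell_1)$ if~$b = 1$, and at most~$\max_i \ell_i / L$ if~$b \ge 2$.
\end{enumerate}
\end{propalph}

So Theorem~\ref{t:general} is optimal for every list of orders.
For exact maps with~$b$ critical points of the same even order~$\ell$ in the Julia set, the infimum of~$\chish / \chiinf$ is exactly~$(\ell + 1) / (2\ell)$ if~$b = 1$ and~$\ell^{1 - b}$ if~$b \ge 2$, and it is not attained.
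If all the orders are odd, then the ratio is~$1$.
We do not determine the optimal constant for exact maps with the remaining lists of orders.

The case~$b = 1$, $\ell_1 = 2$ of part~$2$ can be read off from the estimates in~\cite[\S6]{RL12}.
Theorem~\ref{t:exact} thus shows that the examples of that paper are asymptotically extremal.

\subsection{Organization}
In~\S\ref{s:small} we compare the lengths of the iterates of a small interval with a piecewise affine model.
The subexponential distortion bounds used there are close to those of~\cite[\S3]{RL20} and~\cite[\S3]{CRT19}.
In~\S\ref{s:estimates} we estimate how the model evolves while an orbit shadows critical orbits.
The word ``bound'' is borrowed from~\cite{BC85}.
The observation that a long stay near a periodic orbit prevents a pull-back from meeting a critical point twice comes from~\cite[\S7]{RL12}.
Theorems~\ref{t:general} and~\ref{t:exact} are proved in~\S\ref{s:general} and~\S\ref{s:exact}.
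As in~\cite{PRS03,RL20}, expansion is obtained by closing pieces of orbits into periodic orbits.

Proposition~\ref{p:optimal} is proved in~\S\ref{s:examples}, which can be read on its own.
The combinatorics used there is a cyclic version of that in~\cite[\S4]{RL12}.
Appendix~\ref{s:appendix} contains some standard facts, and states the two results from the literature on which the proofs rely.

\section{Small intervals}
\label{s:small}
We begin by reducing the study of pull-backs to that of certain numbers~$a(i, j)$ attached to an orbit.

In~\S\S\ref{s:small}--\ref{s:exact} we fix~$f$ with~$\chi := \chiinf(f) > 0$, and put~$J := J(f)$, $L := L(f)$, and~$\Lambda := \sup |Df| > 1$.
Let~$\Crit$ be the set of critical points and~$\Crit' := \Crit \cap J$.
Each periodic point in~$J$ has exponent at least~$\chi$, so no point of~$\Crit'$ is periodic.
Intervals have positive length, and we write~$\| T \| := - \ln |T|$.

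Let~$r_0$ be given by Lemma~\ref{l:standard}.
Fix~$\eta$ in~$(0, r_0)$ so that the closed balls of radius~$2\eta$ about the critical points are pairwise disjoint.
For~$x$ in~$J$ define~$\varphi_x : \R \to \R$ by
$$ \varphi_x(a) :=
\begin{cases}
\ell_c a & \text{if } x = c \in \Crit'; \\
a - \ln |Df(x)| - (\ell_c - 1) \max \{ - \ln |x - c| - a, 0 \} & \text{if } 0 < |x - c| < \eta, c \in \Crit'; \\
a - \ln |Df(x)| & \text{otherwise.}
\end{cases} $$
The inverse of~$\varphi_x$ is increasing and~$1$-Lipschitz.
For an interval~$T$ containing~$x$ with~$|T| \le \eta/2$, let~$e(x, T)$ be the largest difference between two of the numbers
$$ \| f(T) \|, \qquad \| T \| - \ln \sup_T |Df|, \qquad \varphi_x(\| T \|). $$

\begin{lemm}
\label{l:errors}
The function~$e$ is bounded.
For every~$\varepsilon > 0$ there are~$r$ in~$(0, \eta/2]$ and~$C > 0$ such that for every~$x$ in~$J$, every~$n \ge 1$, and all intervals~$T_j \ni f^j(x)$ of length at most~$r$, we have~$\sum_{j < n} e(f^j(x), T_j) \le \varepsilon n + C$.
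\end{lemm}
\begin{proof}
On~$B(c, 2\eta)$ the number~$|Df(y)|$ is comparable to~$|y - c|^{\ell_c - 1}$.
So if~$|x - c| < \eta$, then~$\sup_T |Df|$ is comparable to~$\max \{ |T|, |x - c| \}^{\ell_c - 1}$.
It is also comparable to the infimum of~$|Df|$ on the quarter of~$T$ farthest from~$c$.
This bounds~$e$ near~$\Crit$, and elsewhere the bound is clear.

For~$x$ outside a given neighborhood of~$\Crit'$, the number~$e(x, T)$ tends to~$0$ uniformly with~$|T|$.
No point~$c$ of~$\Crit'$ is periodic, so the visits of an orbit to a small enough neighborhood of~$c$ are as far apart as we wish.
The second assertion follows.
\end{proof}

Fix~$\kappa$ in~$(0, \min \{ 1, |I| \})$ smaller than the number~$r$ given by Lemma~\ref{l:errors} for~$\varepsilon = \chi/2$.
An interval~$T$ is \emph{$n$-small} if it meets~$J$ and~$|f^j(T)| \le \kappa$ for~$0 \le j \le n$.
For an orbit~$x_j = f^j(x_0)$ in~$J$ and~$i \le j$, put
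$$ \Psi_{i, j} := \varphi_{x_i}^{-1} \circ \cdots \circ \varphi_{x_{j - 1}}^{-1}
\quad \text{and} \quad
a(i, j) := \Psi_{i, j}(0). $$
Let~$T \ni x_i$ be~$(j - i)$-small, and put~$E := \sum_{s = i}^{j - 1} e(x_s, f^{s - i}(T))$.
By induction,
\begin{gather}
\label{e:model}
\left| \| T \| - \Psi_{i, j}(\| f^{j - i}(T) \|) \right| \le E, \\
\label{e:derivative}
\| T \| \ge \| f^{j - i}(T) \| + \ln \sup_T |Df^{j - i}| - E.
\end{gather}

\begin{lemm}
\label{l:shrinking}
The following properties hold.
\begin{enumerate}[1.]
\item
The supremum of the lengths of the~$n$-small intervals tends to~$0$ as~$n \to + \infty$.
\item
We have~$f^{-1}(J) = J$.
If~$\delta > 0$ is small, then for every~$y$ in~$J$ and~$n \ge 1$ each pull-back of~$B(y, \delta)$ by~$f^n$ meets~$J$.
\end{enumerate}
\end{lemm}
\begin{proof}
If part~$1$ fails, then by compactness some interval~$T$ is~$n$-small for every~$n$.
By Lemma~\ref{l:standard} it contains a point asymptotic to a periodic orbit.
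This orbit is within~$\kappa < r_0$ of~$J$, hence in~$J$.
So some~$f^i(T)$ contains a periodic point of~$J$.
By~\eqref{e:derivative} and the choice of~$\kappa$ we get~$\| f^i(T) \| \ge n \chi/2 - O(1)$ for all~$n$, which is absurd.

If~$f(x) \in J$ and~$x \notin J$, then the image of a small neighborhood of~$x$ is~$n$-small for every~$n$, contrary to part~$1$.
Thus~$f^{-1}(J) = J$.

Next, let~$z \notin J$.
It lies in an interval that misses~$J$ and whose iterates have length at most~$r_0/2$.
This interval contains a point asymptotic to a periodic orbit.
By Lemma~\ref{l:standard} and~$f^{-1}(J) = J$, that orbit is at distance more than~$r_0$ from~$J$.
So the orbit of~$z$ is at a positive distance from~$J$.

Take~$\delta$ less than the distance from~$J$ to the orbits of the points of~$(\Crit \cup \partial I) \setminus J$.
If a pull-back~$W$ of~$B(y, \delta)$ by~$f^n$ misses~$J$, then~$W, \ldots, f^n(W)$ miss~$\Crit \cup \partial I$.
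Hence~$f^n(W) = B(y, \delta)$, which meets~$J$.
This is a contradiction.
\end{proof}

\subsection*{Convention}
From now on we consider an orbit~$(x_j)$ in~$J$ and an integer~$n$, and times range between~$0$ and~$n$ unless stated otherwise.
A \emph{constant} is a number independent of the orbit and of~$n$.
We write~$A \gtrsim B$ if~$A \ge B - o(n)$, with an error that is uniform in the orbit and in the times involved.
We write~$A \approx B$ if~$A \gtrsim B$ and~$B \gtrsim A$.

\smallskip
By Lemmas~\ref{l:errors} and~\ref{l:shrinking}, if~$T_s \ni x_s$ is~$(j - s)$-small for~$i \le s < j$, then
\begin{equation}
\label{e:sum}
\sum_{s = i}^{j - 1} e(x_s, T_s) \approx 0.
\end{equation}
So~$E \approx 0$ in~\eqref{e:model} and~\eqref{e:derivative}, and we obtain the following lemma.

\begin{lemm}
\label{l:depth}
Let~$T \ni x_i$ be~$(j - i)$-small.
\begin{enumerate}[1.]
\item
We have~$\| T \| \gtrsim a(i, j)$.
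If~$|f^{j - i}(T)|$ is at least a positive constant, then~$\| T \| \approx a(i, j)$.
\item
If~$T$ contains a fixed point of~$f^{j - i + s}$, where~$s \ge 0$ is at most a constant and~$j - i + s \ge 1$, then~$\| T \| \gtrsim \chi (j - i)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Part~$1$ follows from~\eqref{e:model}.
The periodic point~$z$ in part~$2$ is within~$\kappa$ of~$J$, hence in~$J$.
So~$|Df^{j - i}(z)| \ge \Lambda^{-s} \exp(\chi (j - i))$, and~\eqref{e:derivative} applies.
\end{proof}

Fix~$\delta > 0$ satisfying part~$2$ of Lemma~\ref{l:shrinking}, and such that every interval mapped by an iterate into a ball of radius~$2\delta$ centered in~$J$ has length at most~$\kappa$ (Lemma~\ref{l:standard}).
Every pull-back by~$f^n$ of a ball of radius~$\delta$ centered in~$J$ is then~$n$-small.
By Lemma~\ref{l:depth},
\begin{equation}
\label{e:reduction}
\text{if } a(0, n) \gtrsim \gamma n \text{ for all orbits in } J, \text{ then } \chish(f) \ge \gamma.
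\end{equation}

Let~$S_j$ be the largest closed ball centered at~$x_0$ that~$f^j$ maps into~$[x_j - \delta, x_j + \delta]$.
It is~$j$-small, so it is not all of~$I$.
By maximality, $f^j(S_j)$ contains~$[x_j - \delta, x_j]$ or~$[x_j, x_j + \delta]$.
Choose one of these that it contains, and call it the \emph{half-ball}~$H_j$.
We have~$\| f^i(S_j) \| \approx a(i, j)$.
Using~\eqref{e:derivative} and~$a(i, j') = \Psi_{i, j}(a(j, j'))$, we obtain for~$i \le j \le j'$
\begin{equation}
\label{e:monotone}
a(i, j) \gtrsim \max \{ 0, \ln |Df^{j - i}(x_i)| \}
\quad \text{and} \quad
a(i, j') \gtrsim a(i, j).
\end{equation}

\section{Main estimates}
\label{s:estimates}
This section has two aims.
The first is to bound the increments of~$a(0, \cdot)$ from below.
The second is to show that the half-balls cover a point of the orbit from both sides, unless the orbit is close to one of finitely many cycles.

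Let~$\xi > 0$ be a constant, to be chosen small.
For~$c$ in~$\Crit'$ and~$i < j$, the pair~$(i, c)$ is \emph{bound at time~$j$} if
$$ |x_{i + s} - f^s(c)| \le \xi \quad \text{for } 0 \le s \le j - i. $$
Let~$d(j)$ be the product of~$\ell_c$ over all pairs~$(i, c)$ bound at time~$j$.

\begin{lemm}
\label{l:degree}
For~$j \le j'$ we have~$a(0, j') \gtrsim a(0, j) + a(j, j') / d(j)$.
\end{lemm}
\begin{proof}
By Lemma~\ref{l:standard} there is a constant~$R$ in~$(0, \delta]$ such that the pull-backs of~$B(x_j, R)$ have length at most~$\xi$.
For~$i \le j$, let~$W_i$ be the pull-back of~$B(x_j, R)$ by~$f^{j - i}$ containing~$x_i$.
Let~$z_i$ be a point of~$I \setminus W_i$ closest to~$x_i$, and~$T_i$ the interval between~$x_i$ and~$z_i$.
Put
$$ \alpha_i := \| T_i \|, \quad \beta_i := a(i, j'), \quad \Delta_i := \max \{ \beta_i - \alpha_i, 0 \}, \quad e_i := e(x_i, T_i). $$
Since~$f(z_i) \notin W_{i + 1}$, we have~$|T_{i + 1}| \le |f(T_i)|$, so~$\alpha_{i + 1} \ge \varphi_{x_i}(\alpha_i) - e_i$.
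Also~$\beta_{i + 1} = \varphi_{x_i}(\beta_i)$.
Hence~$\Delta_{i + 1} \le d_i \Delta_i + e_i$, where~$d_i$ is the largest slope of~$\varphi_{x_i}$ on~$[\alpha_i, + \infty)$.

If~$d_i > 1$, then~$d_i = \ell_c$ for some~$c$ in~$\Crit'$ with~$|x_i - c| < |T_i|$.
In that case~$c \in W_i$, so~$(i, c)$ is bound at time~$j$.
Therefore~$\Delta_j \le d(j) (\Delta_0 + \sum_{i < j} e_i)$.
Since~$\alpha_j = - \ln R$, it follows from~\eqref{e:sum} that~$\Delta_0 \gtrsim a(j, j') / d(j)$.
Finally~$\alpha_0 \approx a(0, j)$ by Lemma~\ref{l:depth}, so~$\beta_0 - \alpha_0 \approx \Delta_0$ by~\eqref{e:monotone}.
\end{proof}

Fix~$q \ge 1$ so that among any~$q + 1$ points of~$I$, each labeled ``left'' or ``right'', two have the same label and are within~$\delta/2$ of each other.
We use the following remark twice.
\begin{enumerate}
\item[$(*)$]
Among any~$q + 1$ times there are two, $i \neq i'$, such that~$t := |x_i - x_{i'}| \le \delta/2$ and~$[x_i - t, x_i + t] \subset H_{i'}$.
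\end{enumerate}
Indeed, take two half-balls pointing to the same side whose base points are within~$\delta/2$.
Let~$x_i$ be the base point lying farther to that side.

Let~$P$ be the set of periodic points in~$J$ of period at most~$q$.
It is compact and its points are hyperbolic, so it is finite.
Denote by~$\chi_{\cO}$ the exponent of a cycle~$\cO$ in~$P$.
Fix~$\rho$ in~$(0, \delta)$ so small that the balls of radius~$3 \Lambda \rho$ about the points of~$P$ are pairwise disjoint and miss~$\Crit$, and that the following standard estimate holds.
If~$y, \ldots, f^t(y)$ lie in~$B(P, 2\rho)$, then they lie in~$B(\cO, 2\rho)$ for a single cycle~$\cO$, and
\begin{equation}
\label{e:local}
\ln |Df^t(y)| = t \chi_{\cO} + O(1)
\quad \text{and} \quad
\dist(y, \cO) = O(\exp(- t \chi_{\cO})).
\end{equation}
A time~$w$ is \emph{regular} if~$w \ge q$ and~$x_w \notin B(P, \rho)$.

\begin{lemm}
\label{l:regular}
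There is a constant~$\zeta > 0$ such that for every regular time~$w$ there are times~$\hw$ and~$w'$ in~$[w - q, w]$ with~$[x_{\hw} - \zeta, x_{\hw} + \zeta] \subset H_{w'}$.
\end{lemm}
\begin{proof}
By compactness there is~$\zeta > 0$ with the following property.
If~$y \in J$ and~$|f^s(y) - y| < \zeta$ for some~$s$ in~$\{1, \ldots, q \}$, then~$y, \ldots, f^q(y)$ lie in~$B(P, \rho)$.
So the points~$x_{w - q}, \ldots, x_w$ are at mutual distances at least~$\zeta$.
Now apply~$(*)$.
\end{proof}

An interval of times~$[k, k']$ is a \emph{stretch} if~$x_j \in B(P, \rho/2)$ for all its times~$j$, and either~$k = q$ or~$k - 1$ is regular.
By~\eqref{e:local} there is a constant~$N$ with the following property.
If~$k = q$ or~$k - 1$ is regular, and if~$[k, v]$ contains no regular time, then~$[k, v - N]$ is empty or a stretch.

We require that~$\xi \le \rho/4$, and that two visits of an orbit to the closed ball of radius~$\xi$ about a point of~$\Crit'$ be more than~$q$ iterates apart.

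\begin{lemm}
\label{l:stretch}
Let~$[k, k']$ be a stretch, along which the orbit follows the cycle~$\cO$.
\begin{enumerate}[1.]
\item
If~$(i, c)$ is bound at a time~$j$ of the stretch, then~$i < k$, and~$(i, c)$ is bound at every time in~$[k, j]$.
\item
Let~$i < i'$.
If~$(i, c)$ is bound at time~$k$ and~$(i', c)$ is bound at a time~$j$ of the stretch, then~$k > q$ and~$j - k < i' - i$.
\item
We have~$\displaystyle a(0, k') \gtrsim a(0, k) + \chi_{\cO} \sum_{j = k}^{k'} \frac{1}{d(j)}$.
\end{enumerate}
\end{lemm}
\begin{proof}
Part~$1$ holds because~$B(P, \rho/2)$ is at distance more than~$\xi$ from~$\Crit$.

In part~$2$ we have~$q < i' - i < k$, so~$w := k - 1$ is regular.
Suppose~$j - k \ge i' - i$.
Then~$w + i' - i$ lies in~$[k, j]$, and both~$x_w$ and~$x_{w + i' - i}$ are within~$\xi$ of~$f^{w - i}(c)$.
So~$\dist(x_w, P) < \rho/2 + 2\xi \le \rho$, a contradiction.

For part~$3$, fix~$Q \ge 1$ and put~$j_s := k + \lfloor s (k' - k) / Q \rfloor$.
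By~\eqref{e:monotone} and~\eqref{e:local} we have~$a(j_s, j_{s + 1}) \gtrsim \chi_{\cO} (j_{s + 1} - j_s)$.
Applying Lemma~\ref{l:degree} $Q$ times gives
$$ a(0, k') \ge a(0, k) + \chi_{\cO} \sum_{s < Q} \frac{j_{s + 1} - j_s}{d(j_s)} - Q \cdot o(n). $$
By part~$1$ the function~$1/d$ is non-decreasing on~$[k, k']$, and its values lie in~$(0, 1]$.
So the sum above is at least~$\sum_{j = k}^{k'} 1/d(j) - n/Q - 2$.
Since~$Q$ is arbitrary, this proves part~$3$.
\end{proof}

\section{Proof of Theorem~\ref{t:general}}
\label{s:general}
We cut the orbit into a bounded number of pieces.
Each consists of a part that can be closed into a periodic orbit, followed by a stretch.
The cuts are placed so that the closed part gains a factor of~$2$, which pays for the loss in the stretch.

Call~$c \in \Crit'$ \emph{recurrent} if~$c \in \omega(c)$.
Call it \emph{primitive} if in addition it is not of the form~$f^s(c')$ with~$s \ge 1$ and~$c'$ a recurrent critical point.
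No point of~$\Crit'$ is periodic, so each recurrent~$c$ lies in the orbit of a primitive point~$c^*$.
We have~$\omega(c^*) = \omega(c)$, and we take~$c^* = c$ if~$c$ is primitive.

\begin{lemm}
\label{l:primitive}
If~$c$ is primitive and~$V$ is a neighborhood of a point of~$\omega(c)$, then some iterate of~$V$ is a neighborhood of~$c$.
\end{lemm}
\begin{proof}
Since~$f(\omega(c)) = \omega(c)$, there are~$y_0, \ldots, y_q = c$ in~$\omega(c)$ with~$f(y_s) = y_{s + 1}$.
They are distinct, because~$c$ is not periodic.
Choose~$r > 0$ so that their mutual distances are at least~$4r$.
None of~$y_0, \ldots, y_{q - 1}$ is critical, since it would be recurrent and~$c$ is primitive.

Consider the orbit of a point~$x_0$ that lies in the orbit of~$c$ and in the interior of~$V$.
By Lemma~\ref{l:shrinking}, for all large~$j$ we have~$S_j \subset V$, and hence~$H_j \subset f^j(V)$.
There are arbitrarily large~$j$ such that~$|x_{j + s} - y_s| < r$ for~$0 \le s \le q$.
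By~$(*)$, one of~$H_j, \ldots, H_{j + q}$ is a neighborhood in~$\R$ of some~$y_s$.
Its image by~$f^{q - s}$ is a neighborhood of~$c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
The upper bound is Lemma~\ref{l:upper}.
By~\eqref{e:reduction}, it remains to prove~$a(0, n) \gtrsim \chi n / L$.
In part~$1$ we choose constants, in parts~$2$--$4$ we study one piece of the orbit, and in part~$5$ we put the pieces together.

\partn{1}
Let~$\sD$ be the finite family of closed intervals whose end points lie in a fixed fine grid of~$I$.
By Lemma~\ref{l:regular}, for every regular time~$w$ there is~$D_w$ in~$\sD$ with
$$ B(x_{\hw}, \zeta/2) \subset D_w \subset H_{w'}. $$
Choose constants~$\nu$ in~$(0, \zeta/2]$ and~$N_1$ with the following property.
If~$D \in \sD$, $c \in \Crit'$, and some iterate of~$D$ is a neighborhood of~$c$, then~$f^s(D) \supset B(c, 3\nu)$ for some~$s \le N_1$.

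For each recurrent~$c$ choose~$q_c \ge 0$ with~$|f^{q_c}(c) - c^*| \le \nu$, taking~$q_c = 0$ if~$c$ is primitive.
Let~$q^*$ be the largest of~$q$ and the numbers~$q_c$.
Take~$\xi < \nu$ so small that the requirements of~\S\ref{s:estimates} hold with~$q^*$ in place of~$q$.
Take it also so small that~$|f^s(c) - c| > 2\xi$ for every~$s \ge 1$ and every non-recurrent~$c$ in~$\Crit'$.
Then a non-recurrent point occurs at most once among the pairs bound at any given time.

For a regular time~$w$, let~$u(w)$ be the least time~$u$ such that
$$ f^s(D_w) \supset B(x_u, \nu) \quad \text{for some } s \text{ in } \{0, \ldots, N_1 \}. $$
Note that~$u(w) \le \hw \le w$, and that for the given orbit~$u(w)$ depends only on~$D_w$.
In parts~$2$--$4$ we fix~$w$ and put~$u := u(w)$.

\partn{2}
We show that
\begin{equation}
\label{e:loop}
a(u, w) \gtrsim \chi (w - u).
\end{equation}
By~\eqref{e:monotone} we may assume that~$w - u$ exceeds a large constant.
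The closed interval~$T := f^u(S_{w'})$ is~$(w' - u)$-small, so by Lemma~\ref{l:shrinking} it is contained in~$B(x_u, \nu)$.
Since~$f^{w' - u}(T) \supset D_w$, we have~$f^{w' - u + s}(T) \supset T$ for some~$s \le N_1$.
So~$T$ contains a fixed point of~$f^{w' - u + s}$.
Now~\eqref{e:loop} follows from Lemma~\ref{l:depth} and~\eqref{e:monotone}.

\partn{3}
We show that
\begin{equation}
\label{e:recent}
\text{if $c$ is recurrent and $(i, c)$ is bound at time $u$, then } i + q_c \ge u.
\end{equation}
The point~$f^{u - i}(c)$ of~$\omega(c^*)$ lies in~$B(x_u, \nu)$.
By Lemma~\ref{l:primitive}, some iterate of~$D_w$ is a neighborhood of~$c^*$.
So~$f^s(D_w) \supset B(c^*, 3\nu)$ for some~$s \le N_1$.
If~$i + q_c < u$, then~$|x_{i + q_c} - c^*| \le \xi + \nu$, so~$f^s(D_w) \supset B(x_{i + q_c}, \nu)$.
This contradicts the minimality of~$u$, and proves~\eqref{e:recent}.

It follows that each critical point occurs at most once among the pairs bound at time~$u$, and that primitive points do not occur.
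So~$d(u) \le L$.
Since all orders are at least~$2$, we have~$d(u) \le L/2$ if there is a recurrent critical point.

\partn{4}
Let~$v \ge w$ be such that~$(w, v]$ contains no regular time.
We show that
\begin{equation}
\label{e:piece}
a(0, v) \gtrsim a(0, u) + \chi (v - u) / L.
\end{equation}
By Lemma~\ref{l:degree} and~\eqref{e:loop},
$$ a(0, w) \gtrsim a(0, u) + \chi (w - u) / d(u). $$
By~\eqref{e:monotone} we may assume that~$[w + 1, v - N]$ is not empty, so it is a stretch.
If there is no recurrent critical point, then~$d(j) \le L$ for all~$j$, and~\eqref{e:piece} follows from part~$3$ of Lemma~\ref{l:stretch}.

Suppose there is one, and let~$j$ be a time of the stretch with~$d(j) > L$.
Then two pairs~$(i, c)$ and~$(i', c)$ with~$i < i' \le w$ are bound at time~$j$, and~$c$ is recurrent.
By~\eqref{e:recent} we have~$i \ge u - q^*$.
So part~$2$ of Lemma~\ref{l:stretch} gives~$j - (w + 1) < w - u + q^*$.
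Thus~$d(j) \le L$ for all but at most~$w - u + q^*$ times of the stretch, and
$$ a(0, v) \gtrsim a(0, u) + \frac{2\chi}{L} (w - u) + \frac{\chi}{L} \left( (v - w) - (w - u) \right). $$
This is~\eqref{e:piece}.

\partn{5}
Put~$v_0 := n$.
As long as~$[0, v_s]$ contains a regular time, let~$w_s$ be the last one and put~$v_{s + 1} := u(w_s) - 1$.
The numbers~$u(w_s)$ decrease strictly, so the intervals~$D_{w_s}$ are distinct.
Hence the process stops after at most~$\# \sD$ steps, at some~$v \ge - 1$.

The interval~$[q, v - N]$ is empty or a stretch.
By part~$2$ of Lemma~\ref{l:stretch} we have~$d(j) \le L$ on it.
So~$a(0, v) \gtrsim \chi v / L$, with the convention~$a(0, -1) := 0$.
By~\eqref{e:piece} and~\eqref{e:monotone},
$$ a(0, v_s) \gtrsim a(0, v_{s + 1}) + \chi (v_s - v_{s + 1}) / L. $$
Adding these inequalities, whose number is at most a constant, gives~$a(0, n) \gtrsim \chi n / L$.
\end{proof}

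\section{Proof of Theorem~\ref{t:exact}}
\label{s:exact}
In this section~$f$ is also topologically exact on~$J$.
The new ingredient is Lemma~\ref{l:tame}, which shows that a stretch causes no loss unless its cycle is strongly repelling.

By exactness~$f(J) = J$, and~$J$ has no isolated point.
Moreover, for each~$r > 0$ there is~$N(r) \ge 1$ such that~$f^{N(r)}(B(y, r)) \supset J$ for all~$y$ in~$J$.

\begin{lemm}
\label{l:closing}
If~$T$ is an interval and~$f^t(T) \supset B(y, r)$ with~$y$ in~$J$, then~$T$ contains a fixed point of~$f^{t + N(r)}$.
\end{lemm}
\begin{proof}
Two points of~$T$ are mapped by~$f^{t + N(r)}$ to~$\min J$ and~$\max J$.
They lie in~$J$ by Lemma~\ref{l:shrinking}.
So the closed interval between them is contained in its image.
\end{proof}

Let~$w$ be regular.
Applying Lemmas~\ref{l:regular}, \ref{l:closing}, and~\ref{l:depth} to~$S_{w'}$, and then~\eqref{e:monotone}, we get~$a(0, w) \gtrsim \chi w$.
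Hence
\begin{equation}
\label{e:entrance}
a(0, k) \gtrsim \chi k \quad \text{if $k = q$ or $k - 1$ is regular.}
\end{equation}

If a point~$p$ of~$P$ is not in the boundary of a Fatou component, then~$J$ accumulates at~$p$ from each side to which~$I$ extends.
So we may assume that~$\rho$ was chosen so small that, for each such~$p$, every half-ball based in~$B(p, \rho)$ contains a ball of radius~$\rho$ centered in~$J$.
Call a cycle~$\cO$ in~$P$ \emph{tame} if it meets the boundary of no Fatou component, or if~$\chi_{\cO} \le \ell_* \chi$.

\begin{lemm}
\label{l:tame}
If the cycle~$\cO$ of a stretch~$[k, k']$ is tame, then~$a(0, k') \gtrsim \chi k'$.
\end{lemm}
\begin{proof}
If~$\cO$ meets the boundary of no Fatou component, apply Lemmas~\ref{l:closing} and~\ref{l:depth} to~$S_{k'}$.
So suppose~$\chi_{\cO} \le \ell_* \chi$.

Let~$R \le \delta$ be a constant such that the pull-backs of balls of radius~$R$ centered in~$J$ have length at most~$\rho/2$.
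Let~$N_2 \ge q$ be a constant such that~$(N_2 - q)$-small intervals have length at most~$\rho$.
By~\eqref{e:entrance} and~\eqref{e:monotone} we may assume~$k' - k \ge N_2$.

Let~$W$ be the pull-back of~$B(x_{k'}, R)$ by~$f^{k'}$ containing~$x_0$.
Then~$\| W \| \approx a(0, k')$, so we must prove~$\| W \| \gtrsim \chi k'$.
For~$k \le j \le k'$ we have~$f^j(W) \subset B(\cO, \rho)$, so by~\eqref{e:local}
\begin{equation}
\label{e:at k}
\| f^k(W) \| \ge \chi_{\cO} (k' - k) - O(1).
\end{equation}
Parts~$1$ and~$2$ treat the main case, and part~$3$ the others.

\partn{1}
Suppose there are~$y$ in~$W \cap J$ and~$i < k$ such that~$f^i(y)$ is a turning point.
Put~$y_j := f^j(y)$.
We claim there are an integer~$t \ge k' - N_2$, possibly much larger than~$n$, and an interval~$T \ni y$, with the following properties.
\begin{itemize}
\item
The intervals~$T, \ldots, f^t(T)$ have length at most~$\rho$, and~$y_j \in B(\cO, \rho)$ for~$k \le j \le t$.
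\item
For some~$s$ in~$\{0, \ldots, N_2 \}$, the interval~$f^{t + s}(T)$ contains a ball of constant radius centered in~$J$.
\end{itemize}

Suppose first that there is a time~$w > k'$ with~$y_w \notin B(\cO, \rho)$, and take the least one.
It is regular for the orbit of~$y$.
By Lemma~\ref{l:regular} for this orbit, we can take~$T := S_{w'}$ and~$t := w - N_2$.

Otherwise~$y_k \in \cO$ by~\eqref{e:local}.
Choose a one-sided neighborhood of~$y$ in which~$J$ accumulates at~$y$, and on which~$f^k$ is injective.
The cycle~$\cO$ is repelling.
So for large~$t$ this neighborhood contains an interval~$T \ni y$ that~$f^t$ maps onto a one-sided neighborhood of~$y_t$ of length~$R/2$, in which~$J$ accumulates at~$y_t$.
There are only finitely many such neighborhoods of points of~$P$.
The claim follows with~$s = 0$.

\partn{2}
Let~$\Psi$ be the function~$\Psi_{0, k}$ of the orbit of~$y$.
By Lemma~\ref{l:closing}, the interval~$T$ contains a periodic point~$z$ with~$\ln |Df^t(z)| \ge \chi t - O(1)$.
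The length of~$f^t(T)$ is at least a positive constant, so by~\eqref{e:local}
$$ \| f^k(T) \| = \chi_{\cO} (t - k) + O(1)
\quad \text{and} \quad
\ln |Df^k(z)| \ge \chi t - \chi_{\cO} (t - k) - O(1). $$
We apply~\eqref{e:model} and~\eqref{e:derivative} to the first~$k$ iterates only, so that the error does not depend on~$t$.
This gives
$$ \Psi(\chi_{\cO} (t - k)) \approx \| T \| \gtrsim \chi t. $$
One of the factors of~$\Psi$ is division by the order of a turning point in~$J$, so~$\Psi$ is~$(1/\ell_*)$-Lipschitz.
Since~$\chi_{\cO} \le \ell_* \chi$, the function~$\tau \mapsto \Psi(\chi_{\cO} (\tau - k)) - \chi \tau$ is non-increasing.
As~$t \ge k' - N_2$, we conclude that~$\Psi(\chi_{\cO} (k' - k)) \gtrsim \chi k'$.
By~\eqref{e:model} and~\eqref{e:at k}, this implies~$\| W \| \gtrsim \chi k'$.

\partn{3}
Suppose~$f^{k'}$ is not injective on~$W$.
Then some~$f^i(W)$ with~$i < k'$ contains a turning point.
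This point lies in~$J$, because~$\kappa < r_0$.
Also~$i < k$, because~$B(\cO, \rho)$ misses~$\Crit$.
So we are in the case of part~$1$.

If~$f^{k'}$ is injective on~$W$ and~$W$ misses~$\partial I$, then~$f^{k'}(W) = B(x_{k'}, R)$.
In this case Lemmas~\ref{l:closing} and~\ref{l:depth} apply.

Finally, suppose~$W$ contains an end point~$z$ of~$I$; it lies in~$J$.
If~$z$ is periodic, then Lemma~\ref{l:depth} applies.
Suppose it is not.
Every preimage of a point of~$\partial I$ is in~$\partial I$ or is a turning point.
Since~$f(J) = J$, there are~$s$ in~$\{1, 2 \}$ and a turning point~$y$ in~$J$ with~$f^s(y) = z$.
Let~$W'$ be the pull-back of~$B(x_{k'}, R)$ by~$f^{k' + s}$ containing~$y$.
The closure of~$f^s(W')$ contains both end points of~$W$, so~$|W| \le \Lambda^2 |W'|$.
Parts~$1$ and~$2$ apply to~$W'$, with~$k + s$ and~$k' + s$ in place of~$k$ and~$k'$.
They give~$\| W \| \gtrsim \| W' \| \gtrsim \chi k'$.
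\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
Let~$k - 1$ be the last regular time in~$[0, n]$, or put~$k := q$ if there is none.
Put~$k' := n - N$.
If~$k' < k$, then~$a(0, n) \gtrsim \chi n$ by~\eqref{e:entrance} and~\eqref{e:monotone}.
Otherwise~$[k, k']$ is a stretch.
If its cycle is tame, then again~$a(0, n) \gtrsim \chi n$, by Lemma~\ref{l:tame}.
Under the hypothesis of part~$1$ every cycle is tame, so part~$1$ follows from~\eqref{e:reduction} and Lemma~\ref{l:upper}.

Since~$P$ is finite, there is a constant~$\sigma > \ell_*$ such that~$\chi_{\cO} \ge \sigma \chi$ for each cycle~$\cO$ in~$P$ that is not tame.
If the stretch follows such a cycle, then~\eqref{e:entrance} and Lemma~\ref{l:stretch} give
\begin{equation}
\label{e:final}
\frac{a(0, n)}{\chi} \gtrsim k + \sum_{j = k}^{k'} \frac{\sigma}{d(j)}.
\end{equation}
We bound the right side from below, putting~$m := k' - k$.

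\partn{1}
Suppose~$b = 1$, and write~$\ell := \ell_*$ and~$d(j) = \ell^{r(j)}$.
Let~$i_1 < \cdots < i_h < k$ be the times of the pairs bound at time~$k$.
By part~$2$ of Lemma~\ref{l:stretch}, for~$s \ge 2$ the~$s$-th pair is bound at no more than~$i_s - i_{s - 1}$ times of the stretch.
The first is bound at no more than~$m + 1$ of them.
Hence~$\sum_{j = k}^{k'} r(j) \le m + k = k'$.
Put
$$ \alpha := \sup_{r \ge 1} \frac{1 - \sigma \ell^{-r}}{r} \ge 0. $$
Then~$\alpha < (1 - 1/\ell)/2$.
Indeed, the term~$r = 1$ is negative, and the term~$r = 2$ is less than~$(1 - 1/\ell)/2$ because~$\sigma > \ell$.
Since~$\ell \ge 2$, the term~$r = 3$ is less than~$(1 - \ell^{-2})/3 \le (1 - 1/\ell)/2$, and the supremum over~$r \ge 4$ is less than~$1/4 \le (1 - 1/\ell)/2$.

We have~$\sigma \ell^{-r} \ge 1 - \alpha r$ for all integers~$r \ge 0$.
So the right side of~\eqref{e:final} is at least~$(1 - \alpha) k'$.
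By~\eqref{e:reduction}, $\chish(f) / \chi \ge 1 - \alpha > (\ell + 1) / (2\ell)$.

\partn{2}
Suppose~$b \ge 2$, so that~$\ell_* / L \le 1/2$.
If~$r + 1$ pairs with the same critical point are bound at a time~$j$ of the stretch, then~$r (j - k) < k$ by part~$2$ of Lemma~\ref{l:stretch}.
So~$d(j) \le L^2$ if~$j - k \ge k/2$, and~$d(j) \le L$ if~$j - k \ge k$.
Up to a constant, the right side of~\eqref{e:final} is therefore at least
$$ h(m) := k + \frac{\sigma}{L^2} \max \left\{ \min \{m, k \} - \frac{k}{2}, 0 \right\} + \frac{\sigma}{L} \max \{ m - k, 0 \}. $$
The quotient~$h(m) / (k + m)$ is monotone on each of~$[0, k/2]$, $[k/2, k]$, and~$[k, + \infty)$.
Hence
$$ \frac{\chish(f)}{\chi} \ge \min \left\{ \frac{2}{3}, \frac{1}{2} + \frac{\sigma}{4L^2}, \frac{\sigma}{L} \right\} > \frac{\ell_*}{L}. \qedhere $$
\end{proof}

\section{Proof of Proposition~\ref{p:optimal}}
\label{s:examples}
Part~$1$ is obtained from a chain of critical relations.
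For part~$2$ we introduce a family of maps with~$b$ parameters, select a combinatorial type, and estimate both exponents.
The notation of~\S\S\ref{s:small}--\ref{s:exact} is no longer in force.

\begin{proof}[Proof of part~$1$]
Choose a non-degenerate smooth map~$f$ of~$[-1/2, b + 1]$ with the following properties.
\begin{itemize}
\item
It restricts to an increasing diffeomorphism of~$[-1/2, 1/2]$ whose fixed points are~$\pm 1/2$, which are hyperbolic attracting, and~$0$, which is hyperbolic repelling.
\item
We have~$f(x) < x$ for~$x > 1/2$.
\item
Each~$i$ in~$\{1, \ldots, b \}$ is a critical point of order~$\ell_i$, and~$f(i) = i - 1$.
\end{itemize}
Then~$J(f)$ is the finite set of iterated preimages of~$0$.
By perturbing the other critical values one at a time, from left to right, we can assume that~$J(f)$ contains no other critical point.
The only invariant probability measure on~$J(f)$ is the Dirac mass at~$0$, so~$\chiinf(f) = \ln Df(0)$.

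The map~$f^b$ has order~$L$ at~$b$.
So for small~$\delta$, the pull-back of~$B(0, \delta)$ by~$f^n$ containing~$b$ has length comparable to~$Df(0)^{-n/L}$.
Thus~$\chish(f) \le \chiinf(f) / L$, and equality holds by Theorem~\ref{t:general}.
\end{proof}

\subsection{A family with~$b$ parameters}
Suppose the~$\ell_i$ are even, put~$\ell := \max_i \ell_i$, and fix~$\varepsilon$ in~$(0, 1)$.
Put~$\lambda := 6(b + 2)$, $\widehat{c} := 6 / \lambda$, and~$c_i := 6(i + 1) / \lambda$ for~$1 \le i \le b$.
Given~$v_1, \ldots, v_b$ in~$[0, 1]$, define~$f$ on the closed balls of radius~$2/\lambda$ about~$0$, $\widehat{c}$, $c_i$, and~$1$, respectively, by
$$ \lambda x, \qquad - \lambda (x - \widehat{c}), \qquad v_i - (\lambda (x - c_i))^{\ell_i}, \qquad 1 + \lambda (x - 1). $$
Extend~$f$ to a non-degenerate smooth map of a large interval.
Do this so that all points outside these balls are mapped outside~$[0, 1]$, and so that all points outside~$[0, 1]$ stay outside and converge to one of two attracting fixed points.

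Let~$Y := f^{-1}([0, 1])$, and let~$K$ be the set of points whose orbit stays in~$Y$.
The set~$Y$ has~$b + 3$ components, at mutual distances greater than~$1/\lambda$.
Let~$\Lambda \ge \lambda$ bound~$|Df|$ on the~$b + 3$ balls, for all parameters.
Below, $C$ denotes various constants depending only on~$b$ and the~$\ell_i$.

For the letters~$0, 1, \ldots, b, *$ define non-decreasing maps of~$[-1, 1]$ by
$$ g_0(y) := \frac{y}{\lambda}, \quad
g_i(y) := c_i - \frac{\max \{ v_i - y, 0 \}^{1/\ell_i}}{\lambda}, \quad
g_*(y) := 1 + \frac{y - 1}{\lambda}. $$
These are inverse branches of~$f$, except for~$g_i$ at the points~$y > v_i$.
They map~$[0, 1]$ into distinct components of~$Y$, the leftmost being~$g_0([0, 1])$.
For a word~$\bw = \alpha_1 \cdots \alpha_t$ put~$|\bw| := t$ and~$g_{\bw} := g_{\alpha_1} \circ \cdots \circ g_{\alpha_t}$.

\subsection{Combinatorial type}
Extend~$c_n$, $v_n$, and~$\ell_n$ to all~$n \ge 1$ with period~$b$.
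Let~$B$ be a large integer.
For~$1 \le n \le b$ let~$\bw_n$ be the word with the two letters~$n, *$.
For~$n \ge 1$ define inductively
$$ k_n := |\bw_{n + b - 1}|, \quad m_n := B k_n^3, \quad \bu_n := \bw_n 0^{m_n}, \quad M_n := |\bu_n|, \quad \bw_{n + b} := \bu_n \bw_{n + b - 1}. $$
Then~$|\bw_n| \le k_n$ and~$k_{n + 1} = k_n + M_n$.
For~$n > b$ we have~$\bu_n = \bu_{n - b} \bu_{n - 1} 0^{m_n - m_{n - 1}}$, so by induction:
\begin{enumerate}
\item[$(\dagger)$]
Each occurrence in~$\bu_n$ of a letter~$i$ in~$\{1, \ldots, b \}$, other than in the first position, begins a subword~$\bu_j 0$ with~$j < n$ and~$j \equiv i \pmod b$.
\end{enumerate}
For~$1 \le i \le b$, let~$\bz^i = z^i_0 z^i_1 \cdots$ be the infinite word that begins with~$\bu_n$ for all~$n \equiv i \pmod b$.
In it, each such prefix~$\bu_n$ is followed by~$\bw_{n + b - 1}$, whose first letter is not~$0$.

\begin{lemm}
\label{l:realization}
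There are parameters such that for all~$i$ and all~$t \ge 0$ we have~$c_i \in K$ and~$f^t(c_i) = g_{z^i_t}(f^{t + 1}(c_i))$.
\end{lemm}
\begin{proof}
We use a pull-back argument in the style of Thurston.
Consider families~$(y^i_t)$ in~$[0, 1]$, with~$1 \le i \le b$ and~$t \ge 1$.
Send such a family to~$(g_{z^i_t}(y^i_{t + 1}))$, where the maps~$g$ are those of the parameters~$v_i := y^i_1$.
This is a continuous self-map of the Hilbert cube, so it has a fixed point.

For this fixed point, suppose~$t \ge 1$ and~$z^i_t = i' \in \{1, \ldots, b \}$.
By~$(\dagger)$, the word~$\bz^i$ reads~$\bu_j 0$ from position~$t$ on, for some~$j \equiv i'$.
The word~$\bz^{i'}$ begins with~$\bu_j$ followed by a letter other than~$0$.
So~$y^i_{t + M_j} < y^{i'}_{M_j}$.
Applying the same~$M_j - 1$ non-decreasing maps to both sides gives~$y^i_{t + 1} \le y^{i'}_1 = v_{i'}$.
Hence~$f(y^i_t) = y^i_{t + 1}$ in all cases, and~$y^i_t = f^t(c_i)$.
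\end{proof}

Fix these parameters, and put~$e_n := g_{\bw_n}(0) = g_{\bu_n}(0)$.
We have~$c_n = g_{\bu_n}(f^{M_n}(c_n))$ and~$f^{M_n}(c_n) \ge e_{n + b - 1} > 0$.
By monotonicity, $g_{\bu_n}$ is an inverse branch of~$f^{M_n}$ on~$[-1, f^{M_n}(c_n)]$, and~$g_{\bw_n}$ is an inverse branch of~$f^{|\bw_n|}$ on~$[-1, 0]$.
So~$f^{M_n}$ maps~$[e_n, c_n]$ increasingly onto~$[0, f^{M_n}(c_n)]$, and it maps~$e_{n + b}$ to~$e_{n + b - 1}$.

\begin{lemm}
\label{l:example}
For every~$n \ge 1$ the following properties hold.
\begin{enumerate}[1.]
\item
Each~$x < e_n$ in~$K$ satisfies~$e_n - x \ge \lambda^{-1} \Lambda^{- |\bw_n|}$.
\item
We have~$c_n - e_n \le (\lambda^{- m_n} \exp(C k_n^2))^{1/\ell_n}$.
\item
On~$K \cap [e_n, e_{n + b})$ we have~$|Df^{M_n}| \ge \lambda^{m_n / \ell_n} \exp(- C k_n^2)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Suppose part~$1$ fails for~$x$.
By induction on~$t < |\bw_n|$, the point~$f^t(x)$ lies to the left of~$f^t(e_n)$, on the same increasing branch in~$Y$.
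So~$f^{|\bw_n|}(x) < 0$, which is impossible.

Next we show that on~$[f(e_n), v_n]$
\begin{equation}
\label{e:bound period}
\lambda^{m_n} \exp(- C k_n^2) \le |Df^{M_n - 1}| \le \lambda^{m_n} \exp(C k_n).
\end{equation}
The last~$m_n$ iterates contribute~$\lambda^{m_n}$, and there are at most~$k_n$ others.
This gives the upper bound.
Let~$x$ be one of the other iterates, and suppose its letter is~$i \in \{1, \ldots, b \}$.
By~$(\dagger)$, for some~$j < n$ the points~$f^{M_j}(x)$ and~$f^{M_j}(c_i)$ lie in different components of~$Y$.
Both orbits stay in~$Y$ until that time, and~$M_j \le k_n$.
So~$|x - c_i| \ge \lambda^{-1} \Lambda^{- k_n}$, and~$|Df(x)| \ge \exp(- C k_n)$.
This gives the lower bound.

By~\eqref{e:bound period} we have~$v_n - f(e_n) \le \lambda^{- m_n} \exp(C k_n^2)$, which implies part~$2$.

For~$x$ as in part~$3$, the point~$f^{M_n}(x)$ of~$K$ lies to the left of~$e_{n + b - 1}$.
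By part~$1$ and~\eqref{e:bound period} we get~$v_n - f(x) \ge \lambda^{- m_n} \exp(- C k_n)$.
Part~$3$ now follows from~\eqref{e:bound period} and
\begin{equation}
\label{e:fold}
|Df(x)| = \ell_n \lambda (v_n - f(x))^{1 - 1/\ell_n}.
\qedhere
\end{equation}
\end{proof}

\subsection{The two exponents}
\begin{proof}[Proof of part~$2$ of Proposition~\ref{p:optimal}]
Put~$\chi_0 := (1 - \varepsilon) (\ln \lambda) / \ell$.

\partn{1}
We show that every invariant probability measure on~$K$ has exponent at least~$\chi_0$.
For~$x$ in~$K \setminus \{c_1, \ldots, c_b \}$, put~$\tau(x) := M_n$ if~$x$ lies in~$[e_n, e_{n + b})$ or in its reflection about~$c_n$.
Put~$\tau(x) := 1$ otherwise.
If~$B$ is large, then
\begin{equation}
\label{e:induced}
|Df^{\tau(x)}(x)| \ge \exp(\chi_0 \tau(x)).
\end{equation}
In the first case this is part~$3$ of Lemma~\ref{l:example}.
On the affine branches it is clear.
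By part~$2$ of that lemma~$c_n - e_n \to 0$, so the remaining points are those near some~$c_i$ with~$|x - c_i| > c_i - e_i$, where~$1 \le i \le b$.
For these, $f(x)$ and~$v_i$ lie in different components of~$Y$, and~\eqref{e:fold} gives~$|Df(x)| \ge \lambda^{1/\ell_i}$.

The points~$c_i$ are not periodic, so their iterated preimages have measure zero for every invariant probability measure.
The assertion follows from~\eqref{e:induced} and the ergodic theorem.

\partn{2}
We show that every open interval~$U$ meeting~$K$ has an iterate containing~$[0, 1]$.
It is enough to find an iterate containing a neighborhood of~$0$ or of~$1$ in~$[0, 1]$.
If an iterate of~$U$ contains some~$c_i$, then it contains~$[e_n, c_n]$ or its reflection for some~$n$, and we are done.

Suppose no iterate does.
If~$U$ were contained in~$K$, then~$\tau$ would be constant on each iterate of~$U$, by part~$1$ of Lemma~\ref{l:example}.
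By~\eqref{e:induced} the lengths of these iterates would be unbounded.
So there is a first iterate of~$U$ that is not contained in~$Y$.
It is an open interval containing a boundary point of~$Y$, so its image is a neighborhood of~$0$ or~$1$.

It follows that~$J(f) = K$ and that~$f$ is topologically exact on~$J(f)$.
The critical points in~$J(f)$ are~$c_1, \ldots, c_b$, and~$\chiinf(f) \ge \chi_0$.

\partn{3}
Fix~$\delta$ in~$(0, 1)$ and a large integer~$r$.
Put~$m := \lfloor (1 - \varepsilon) m_r \rfloor$ and
$$ Z_n := g_{\bw_n} \left( (- \delta \lambda^{-m}, 0] \right). $$
This interval has right end point~$e_n$, and it is contained in a pull-back of~$B(0, \delta)$ by~$f^{|\bw_n| + m}$.
For~$n > b$ we have~$Z_n = g_{\bu_{n - b}}(Z_{n - 1})$, so~$|f(Z_n)| \ge |Z_{n - 1}| \lambda^{- m_{n - b}} \Lambda^{- k_{n - b}}$.
The left end point of~$Z_n$ is at distance at least~$\lambda^{-1} |f(Z_n)|^{1/\ell_n}$ from~$c_n$.
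By part~$2$ of Lemma~\ref{l:example},
\begin{equation}
\label{e:root}
|Z_n| \ge \lambda^{-1} \left( |Z_{n - 1}| \lambda^{- m_{n - b}} \Lambda^{- k_{n - b}} \right)^{1/\ell_n} - \left( \lambda^{- m_n} \exp(C k_n^2) \right)^{1/\ell_n}.
\end{equation}

Let~$r \to + \infty$.
Then~$k_r = o(m)$, so~$|Z_{r - 1}| \ge \lambda^{- m - o(m)}$.
For~$r \le n \le r + b - 1$, the numbers~$m_{n - b}$ and~$k_{n - b}$ are at most~$k_r$, while~$m_n \ge m / (1 - \varepsilon)$.
So the last term of~\eqref{e:root} is negligible, and by induction
$$ |Z_{r + b - 1}| \ge \lambda^{- m / L - o(m)}. $$
Since~$|\bw_{r + b - 1}| = k_r = o(m)$, we obtain~$\chish(f) \le (\ln \lambda) / L$.
Thus
$$ \frac{\chish(f)}{\chiinf(f)} \le \frac{\ell}{(1 - \varepsilon) L}. $$

If~$b = 1$, apply~\eqref{e:root} once more, with~$n = r + 1$.
Since~$m_{r + 1} / m_r \to + \infty$, we get
$$ |Z_{r + 1}| \ge \lambda^{- (m/\ell + m_r)/\ell - o(m)}. $$
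Here~$|\bw_{r + 1}| + m = (2 - \varepsilon) m_r + o(m)$, so
$$ \frac{\chish(f)}{\chiinf(f)} \le \frac{1 + 1/\ell}{(1 - \varepsilon)(2 - \varepsilon)}. $$
Letting~$\varepsilon \to 0$ completes the proof.
\end{proof}

\appendix
\section{Standard facts about smooth interval maps}
\label{s:appendix}
Let~$f : I \to I$ be a non-degenerate smooth map.
We use two theorems of Martens, de Melo, and van Strien, see~\cite{MMS92} and~\cite[Chapter~IV, Theorems~A and~B]{dMvS93}.
\begin{itemize}
\item
If the iterates of an interval are pairwise disjoint, then its points are asymptotic to a periodic orbit.
\item
Every periodic point of sufficiently large minimal period is hyperbolic repelling.
\end{itemize}
Part~$3$ of the next lemma is a version of~\cite[Lemma~A.2]{RL12}.

\begin{lemm}
\label{l:standard}
If~$\chiinf(f) > 0$, then the following properties hold.
\begin{enumerate}[1.]
\item
Every interval~$T$ contains a point asymptotic to a periodic orbit.
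If this orbit meets~$J(f)$, then the point is eventually mapped onto it.
\item
There is~$r_0 > 0$ such that each periodic point, critical point, or end point of~$I$ within distance~$r_0$ of~$J(f)$ belongs to~$J(f)$.
\item
For every~$\kappa > 0$ there is~$\delta > 0$ such that each interval mapped by some~$f^n$, $n \ge 0$, into a ball of radius~$\delta$ centered in~$J(f)$ has length at most~$\kappa$.
\end{enumerate}
\end{lemm}
\begin{proof}
For part~$1$, by the first theorem above we may assume that~$f^i(T)$ meets~$f^{i + s}(T)$ for some~$i \ge 0$ and~$s \ge 1$.
Then~$\bigcup_{t \ge 0} f^{i + ts}(T)$ is an interval that~$f^s$ maps into itself.
Either it contains a fixed point of~$f^s$, or all the orbits of~$f^s$ in it are monotone and hence converge.
The second assertion of part~$1$ holds because the periodic points in~$J(f)$ are hyperbolic repelling.

By the second theorem above, the periodic points outside~$J(f)$ are all fixed by a single iterate of~$f$.
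The fixed points of this iterate form a compact set, in which those lying in~$J(f)$ are isolated.
This implies part~$2$.

If part~$3$ fails, then there are an interval~$T$ and~$n_s \to + \infty$ such that~$|f^{n_s}(T)|$ and~$\dist(f^{n_s}(T), J(f))$ tend to~$0$.
By part~$1$, an iterate of~$T$ contains a hyperbolic repelling periodic point.
So the lengths of the iterates of~$T$ are bounded away from~$0$, a contradiction.
\end{proof}

\begin{lemm}
\label{l:upper}
We always have~$\chish(f) \le \max \{ \chiinf(f), 0 \}$.
\end{lemm}
\begin{proof}
Let~$\mu$ be an ergodic probability measure on~$J(f)$, and let~$0 < r \le \delta$.
Put~$h_r(y) := \ln \sup_{B(y, r)} |Df|$.
For~$x$ in~$J(f)$ put
$$ t_n := r \exp \Bigl( - \max_{0 \le j \le n} \sum_{i < j} h_r(f^i(x)) \Bigr). $$
By induction, $f^j(B(x, t_n)) \subset B(f^j(x), r)$ for~$j \le n$.
So a pull-back of~$B(f^n(x), \delta)$ by~$f^n$ contains~$B(x, t_n)$.
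Taking~$x$ typical for~$\mu$, we get~$\chish(f) \le \max \{ \int h_r \, d\mu, 0 \}$.
Now let~$r$ decrease to~$0$, and take the infimum over~$\mu$.
\end{proof}

\end{document}
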